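\documentclass[a4paper]{amsart}
\usepackage[margin=28truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}

\title[Sharp maximal estimates for orthonormal systems]{Sharp maximal estimates for orthonormal systems\\ below the regularity $d/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Carleson's problem for the density of a fermionic system under the free Schr\"odinger flow in dimension $d\ge2$. For data in a Schatten class of order $\beta\in[\frac43,2]$, we show that the critical Sobolev regularity is $\frac14+\frac{d-1}2(1-\frac1\beta)$. The critical regularity was not previously known for any $\beta\in(1,2)$. We also improve the known sufficient condition for $1<\beta<\frac43$, and obtain new sharp results for fractal measures and divergence sets. The main tool is a Hilbert--Schmidt estimate for the product of two time-separated operators.
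\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Write $Uf(t,x)=U(t)f(x)=e^{it\Delta}f(x)$. This paper is about maximal-in-time estimates
\begin{equation}\label{max}
\bigg\|\sum_j\lambda_j|Uf_j|^2\bigg\|_{L^q_x(\B^d,\mathrm d\mu)L^\infty_t(0,1)}\lesssim\|\lambda\|_{\ell^\beta}
\end{equation}
for orthonormal systems $(f_j)_j$ in $\dot H^s(\R^d)$, where $0\le s<\frac d2$. Here $\B^d$ is the closed unit ball. The measure $\mu$ belongs to the class $\mathcal M^\alpha(\B^d)$ of probability measures on $\B^d$ with $\mu(B(x,r))\le C_\mu r^\alpha$ for all balls, where $0<\alpha\le d$. Implicit constants may depend on $d$, $C_\mu$ and the exponents. A prime on an exponent denotes its H\"older conjugate.

The sum in \eqref{max} is the particle density of a system of non-interacting fermions. When $\beta=1$, the estimate is equivalent to one for a single function, and larger values of $\beta$ measure the gain from orthogonality. Estimates of this kind began with the Strichartz inequalities of Frank--Lewin--Lieb--Seiringer \cite{FLLS} and Frank--Sabin \cite{FS}. For those inequalities, including the maximal-in-space case treated in \cite{BKS}, the optimal summability is now known; see Gong--Hadama--Toyoshima \cite{GHT}. Much less is known about \eqref{max}.

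\subsection{Prior work on \eqref{max}}
Suppose first that $\mu$ is Lebesgue measure. For $\beta=q=1$ the critical regularity is $\frac d{2(d+1)}$. This is due to Carleson \cite{Ca} and Dahlberg--Kenig \cite{DK} for $d=1$, and to Bourgain \cite{Bo}, Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ} for $d\ge2$. We shall use the positive result in the form
\begin{equation}\label{DZ}
\Big\|\sup_{0\le t\le1}|Uf|\Big\|_{L^2(\B^d)}\lesssim\|f\|_{H^s(\R^d)},\qquad s>\frac d{2(d+1)}.
\end{equation}

Orthonormal systems were first considered by Bez--Lee--Nakamura \cite{BLN}, for $d=1$. In all dimensions, and for every $\mu\in\mathcal M^\alpha(\B^d)$, Bez--Kinoshita--Shiraki \cite[Theorem 2.2]{BKS} proved \eqref{max} with $q=1$ when
\begin{equation}\label{BKS}
s\ge\frac d4\quad\text{and}\quad 2s>d-\frac\alpha\beta .
\end{equation}
They also showed that $2s\ge d-\frac\alpha\beta$ is necessary, which determines the threshold for $\beta\ge2$.

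Let $d\ge2$ and $1<\beta<2$. For Lebesgue measure and $q=\beta$, the best results to date are those of Jeong--Ko--Shiraki \cite{JKS}, stated there for $H^s$. Interpolating between \cite{BKS} and \eqref{DZ}, they obtained \eqref{max} for
\begin{equation}\label{JKS}
s>\frac d{2(d+1)}+\frac{d(d-1)}{2(d+1)\beta'} .
\end{equation}
By combining examples in complementary sets of variables, they found the necessary condition
\begin{equation}\label{sigma}
s\ge\sigma(d,\beta):=\max_{l\in\{0,1,\dots,d\}}\Big\{\frac l{2(l+1)}+\frac{d-l}{2\beta'}\Big\}.
\end{equation}
The two bounds differ for every $\beta\in(1,2)$. When $\frac65\le\beta\le2$, the maximum in \eqref{sigma} is attained at $l=1$.

\subsection{The pointwise convergence problem}
Let $\C^p$ denote the Schatten class of order $p$, with $\C^\infty$ carrying the operator norm, and put $\|\gamma\|_{\C^{\beta,s}}=\||D|^s\gamma|D|^s\|_{\C^\beta}$. A self-adjoint $\gamma_0\in\C^{\beta,s}$ can be written as $\sum_j\lambda_j\langle\cdot,f_j\rangle f_j$, with $(f_j)_j$ orthonormal in $\dot H^s$ and $\lambda\in\ell^\beta$. It evolves as $\gamma(t)=U(t)\gamma_0U(-t)$.

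To define the density at individual points, fix a real radial $\varphi\in C_c^\infty(\R^d)$ which equals $1$ for $|\xi|\le\frac34$ and vanishes for $|\xi|\ge1$. Let $S_k=\varphi(2^{-k}D)$. The operator $S_k\gamma(t)S_k$ has a continuous kernel, and we define the density as the limit of its diagonal values,
\[
\rho_{\gamma(t)}(x)=\lim_{k\to\infty}\sum_j\lambda_j|US_kf_j(t,x)|^2,
\]
whenever the limit exists. The sum in \eqref{max} is understood in the same way. The problem posed in \cite{BLN} is to decide when
\begin{equation}\label{conv}
\lim_{t\to0+}\rho_{\gamma(t)}(x)=\rho_{\gamma_0}(x)
\end{equation}
for almost every $x$. The divergence set $\mathfrak D(\gamma_0)$ consists of all $x$ at which \eqref{conv} fails, including those at which either side is undefined or infinite.

\section{Main new results}

\subsection{Maximal-in-time estimates}
Our main result is that $\sigma(d,\beta)$ is the true threshold whenever $\beta\ge\frac43$, in every dimension.

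\begin{theorem}\label{t:main}
Let $d\ge2$, $0\le s<\frac d2$ and $1\le q\le\beta$, and let $\mu$ be normalised Lebesgue measure on $\B^d$.
\begin{enumerate}
\item[(i)] Let $\frac43\le\beta\le2$. Then \eqref{max} holds if
\[
s>\frac14+\frac{d-1}{2\beta'}=\sigma(d,\beta),
\]
and it fails if $s<\sigma(d,\beta)$.
\item[(ii)] Let $1<\beta<\frac43$. Then \eqref{max} holds if
\[
s>\frac d{2(d+1)}+\frac{(d-1)^2}{2(d+1)\beta'} .
\]
\end{enumerate}
\end{theorem}

Thus \eqref{JKS} is improved for every $\beta\in(1,2)$. For instance, when $d=2$ and $\beta=\frac43$, the condition $s>\frac5{12}$ is replaced by the sharp condition $s>\frac38$. Part (i) is a special case of the following result.

\begin{theorem}\label{t:frac}
Let $d\ge2$, $0\le s<\frac d2$, $1\le q<\infty$, $\frac43\le\beta<\infty$ and $\mu\in\mathcal M^\alpha(\B^d)$. Then \eqref{max} holds if
\begin{equation}\label{cond}
2s>\max\Big\{d-\frac\alpha q,\ d-\frac\alpha\beta,\ d-\alpha+\frac12+\frac{2\alpha-d-1}{\beta'}\Big\}.
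\end{equation}
Suppose that $\alpha=d$ or $\alpha\le d+1-\frac{\beta'}2$. Then there is $\mu\in\mathcal M^\alpha(\B^d)$, equal to normalised Lebesgue measure if $\alpha=d$, for which \eqref{max} fails whenever $2s$ is less than the maximum in \eqref{cond}.
\end{theorem}

The third entry in \eqref{cond} is at most the second exactly when $\alpha\le d+1-\frac{\beta'}2$. For these $\alpha$ and $\beta\ge\frac43$, the hypothesis $s\ge\frac d4$ may therefore be dropped from \eqref{BKS}. This gives new sharp fractal estimates whenever $1+\frac1d<\beta<2$ and $\beta\ge\frac43$. The proofs apply equally to $H^s$, with $\langle D\rangle$ in place of $|D|$.

\begin{remark}
It is natural to expect that $\sigma(d,\beta)$ is the threshold for all $\beta$. We do not prove this for $1<\beta<\frac43$. We also leave open the endpoint regularity, and the threshold for $d+1-\frac{\beta'}2<\alpha<d$. The fractional propagators considered in \cite{BKS} are not treated here, since our argument uses an algebraic identity specific to $e^{it\Delta}$.
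\end{remark}

\subsection{Pointwise convergence and divergence sets}

\begin{corollary}\label{c:div}
Let $d\ge2$, $\frac43\le\beta<2$ and $0\le s<\frac d2$.
\begin{enumerate}
\item[(i)] If $s>\sigma(d,\beta)$, then \eqref{conv} holds almost everywhere for every self-adjoint $\gamma_0\in\C^{\beta,s}$. Moreover,
\[
\dim_H\mathfrak D(\gamma_0)\le\max\Big\{(d-2s)\beta,\ \frac{(d+\frac12-2s)\beta'-d-1}{\beta'-2}\Big\}.
\]
If $(d-2s)\beta\le d+1-\frac{\beta'}2$, the supremum of $\dim_H\mathfrak D(\gamma_0)$ over all such $\gamma_0$ equals $(d-2s)\beta$.
\item[(ii)] If $s<\sigma(d,\beta)$, there is a non-negative $\gamma_0\in\C^{\beta,s}$ such that $\rho_{\gamma_0}$ is finite almost everywhere, while $\limsup_{t\to0+}\rho_{\gamma(t)}(x)=\infty$ on a set of positive measure.
\end{enumerate}
\end{corollary}

\section{The dual estimate and outline of the proof}

\subsection{The dual estimate}
As in \cite{FLLS,FS}, we work with Schatten norms of a dual operator. Fix a real $\chi\in C_c^\infty(\R^d)$ which equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. For $z=(t,x)$, write
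\[
Ef(z)=U\chi(D)f(t,x)=\langle f,e_z\rangle .
\]
The map $z\mapsto e_z\in L^2(\R^d)$ is continuous, and $\|e_z\|_2$ is constant. For a finite Borel measure $\nu$ on $\R^{1+d}$, with total variation $\|\nu\|$, define
\[
T[\nu]=\int\langle\cdot,e_z\rangle e_z\dd\nu(z).
\]
We identify integrable functions with measures. For a function $w\in L^1\cap L^1_tL^\infty_x$, we have
\[
T[w]=\chi(D)\T[w]\chi(D),\qquad \T[w]:=\int_\R U(-t)\,w(t,\cdot)\,U(t)\dd t .
\]
In particular,
\begin{equation}\label{trivial}
\|T[\nu]\|_{\C^1}\lesssim\|\nu\|,\qquad\|T[w]\|_{\C^\infty}\lesssim\|w\|_{L^1_tL^\infty_x}.
\end{equation}

Call a finite positive measure $\nu$ \emph{admissible} if $\nu(Q)\le\ell^\alpha$ for every cube $Q=z+[0,\ell)^{1+d}$ with $\ell\ge1$. Translates and restrictions of admissible measures are admissible.

\begin{proposition}\label{p:schatten}
Let $d\ge2$, $0<\alpha\le d$, $1\le p\le4$ and $\varepsilon>0$. Put $\kappa=(\alpha-d-1+\frac p2)_+$. If $L\ge1$ and $\nu$ is admissible with $\|\nu\|\le L^\alpha$, then
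\[
\|T[\nu]\|_{\C^p}^p\lesssim_\varepsilon L^{\kappa+\varepsilon}\|\nu\| .
\]
\end{proposition}

\subsection{Outline of the proof}
The essential case is $p=4$. After smoothing $\nu$ and localising its spatial frequencies to a narrow cone, we cut the time axis into intervals. The contributions of single intervals are handled by induction on scales. The interactions between different intervals are products $\T[w_1]\T[w_2]$, which must be estimated in $\C^2$.

This division into local and non-local parts follows the proofs of the bilinear restriction theorems of Wolff \cite{Wo} and Tao \cite{Ta}. The decay that we obtain for the non-local part matches that in Tao's $L^2$ estimate. Correspondingly, the exponent $\frac38$ for $d=2$ is the one that Lee \cite{Le} reached for a single function by bilinear methods. Those arguments bound an operator norm by counting wave packets, and they do not control the number of large eigenvalues.

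The new ingredient is Proposition \ref{p:key}. We write $\|\T[w_1]\T[w_2]\|_{\C^2}^2$ as a quadrilinear oscillatory integral and regroup its four factors. In suitable coordinates, the integral in the four time variables then becomes exactly a Fourier transform on $\R^2$.

\section{Products of time-separated operators}

In this section $w(t,x)=\int g(t,\eta)e^{i\eta\cdot x}\dd\eta$, and $w_1,w_2$ are related to $g_1,g_2$ in the same way.

\subsection{A Hilbert--Schmidt estimate}

\begin{proposition}\label{p:key}
Let $d\ge2$, and let $g_1,g_2$ be bounded with compact support. Suppose that $|t-u|$ and $|\eta\cdot\zeta|$ are bounded below by a positive constant wherever $g_1(t,\eta)g_2(u,\zeta)\ne0$. Then
\[
\|\T[w_1]\T[w_2]\|_{\C^2}^2\le2\pi^{d+1}\int\frac{|g_1(t,\eta)|^2\,|g_2(u,\zeta)|^2}{|t-u|^{d-1}\,|\eta\cdot\zeta|}\dd t\dd\eta\dd u\dd\zeta .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Weyl operators.} For $a,b\in\R^d$, let $V(a,b)f(x)=e^{ia\cdot(x+b)}f(x+2b)$. Direct computation gives
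\[
U(-t)e^{i\eta\cdot x}U(t)=V(\eta,t\eta),\qquad V(a,b)V(a',b')=e^{i(a'\cdot b-a\cdot b')}V(a+a',b+b').
\]
For $F\in L^1\cap L^2(\R^{2d})$, the operator $\int F(a,b)V(a,b)\dd a\dd b$ has kernel
\[
2^{-d}\int F\big(a,\tfrac{y-x}2\big)e^{ia\cdot(x+y)/2}\dd a .
\]
By Plancherel's theorem, the square of its $\C^2$ norm is $\pi^d\|F\|_2^2$. These facts are standard; see \cite[Chapter 1]{Fo}.

Since $\T[w]=\int g(t,\eta)V(\eta,t\eta)\dd t\dd\eta$, the product $\T[w_1]\T[w_2]$ has the above form with
\[
F(a,b)=\iint g_1(t,\eta)g_2(u',\zeta')\,e^{i(t-u')\eta\cdot\zeta'}\frac{\mathrm dt\dd u'}{|t-u'|^d}.
\]
Here $\eta,\zeta'$ are determined by $\eta+\zeta'=a$ and $t\eta+u'\zeta'=b$. The function $F$ is bounded with compact support, and it remains to estimate $\|F\|_2^2$. All integrals below converge absolutely.

\emph{Step 2: regrouping.} Expanding $\int F\overline F$ and using $(\eta,\zeta')$ as variables in place of $(a,b)$, we get
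\[
\|F\|_2^2=\int g_1(t,\eta)g_2(u',\zeta')\overline{g_1(t',\eta')g_2(u,\zeta)}\,e^{i\Phi}\,\frac{\mathrm d\eta\dd\zeta'}{|t'-u|^d}\dd t\dd u\dd t'\dd u',
\]
where
\[
\Phi=(t-u')\,\eta\cdot\zeta'-(t'-u)\,\eta'\cdot\zeta,
\]
and $\eta',\zeta$ solve $\eta'+\zeta=\eta+\zeta'$ and $t'\eta'+u\zeta=t\eta+u'\zeta'$. We rearrange these two equations, and from now on let $a,b$ denote
\[
a=\eta-\zeta=\eta'-\zeta',\qquad b=t\eta-u\zeta=t'\eta'-u'\zeta'.
\]
We have $(u-t')\zeta=(t-t')\eta+(u'-t')\zeta'$. Hence, for fixed times,
\[
\frac{\mathrm d\eta\dd\zeta'}{|t'-u|^d}=\frac{\mathrm d\eta\dd\zeta}{|t'-u'|^d}=\frac{\mathrm da\dd b}{|t-u|^d\,|t'-u'|^d}.
\]
In the new variables,
\begin{equation}\label{etazeta}
\eta=\frac{b-ua}{t-u},\qquad\zeta=\frac{b-ta}{t-u},
\end{equation}
and the same formulas hold with primes on $\eta,\zeta,t,u$. Put
\[
G_{a,b}(t,u)=|t-u|^{-d}g_1(t,\eta)\overline{g_2(u,\zeta)} .
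\]
Then $\|F\|_2^2=\int\Lambda(a,b)\dd a\dd b$, where
\[
\Lambda(a,b)=\int G_{a,b}(t,u)\overline{G_{a,b}(t',u')}\,e^{i\Phi}\dd t\dd u\dd t'\dd u'.
\]

\emph{Step 3: the phase.} Fix linearly independent $a,b$; this excludes only a null set, as $d\ge2$. Subtracting $t_0$ from all four times and $t_0a$ from $b$ does not change $\eta,\zeta,\eta',\zeta'$ or $\Phi$. We may therefore carry out the computation assuming that $a\cdot b=0$ and $b\ne0$. By \eqref{etazeta},
\begin{align*}
(t-u)(t'-u')\Phi&=(t-u')(|b|^2+|a|^2ut')-(t'-u)(|b|^2+|a|^2u't)\\
&=(t+u)(|b|^2-|a|^2t'u')-(t'+u')(|b|^2-|a|^2tu).
\end{align*}
In other words,
\[
\Phi=XY'-X'Y,\qquad\text{where}\quad X=\frac{t+u}{t-u},\quad Y=\frac{|b|^2-|a|^2tu}{t-u},
\]
and $X',Y'$ are the same functions of $(t',u')$. The Jacobian of $(t,u)\mapsto(X,Y)$ is
\[
J=\frac1{(t-u)^4}\det\begin{pmatrix}-2u&2t\\|a|^2u^2-|b|^2&|b|^2-|a|^2t^2\end{pmatrix}
=\frac{2(|b|^2+|a|^2tu)}{(t-u)^3}=\frac{2\,\eta\cdot\zeta}{t-u}.
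\]
It does not vanish on the support of $G_{a,b}$. The map is also at most two-to-one. Indeed, $(t,u)$ is determined by $X$ and $r=t-u$, and $r$ solves
\[
\tfrac14|a|^2(X^2-1)r^2+Yr-|b|^2=0,
\]
which is a non-trivial equation because $b\ne0$.

\emph{Step 4: Plancherel's theorem.} Let $H(X,Y)$ be the sum of $G_{a,b}/|J|$ over the preimages of $(X,Y)$. The change of variables formula and the Cauchy--Schwarz inequality give $\|H\|_2^2\le2\iint|G_{a,b}|^2|J|^{-1}\dd t\dd u$, and
\[
\Lambda(a,b)=\int H(X,Y)\overline{H(X',Y')}\,e^{i(XY'-X'Y)}\dd X\dd Y\dd X'\dd Y'.
\]
Plancherel's theorem on $\R^2$ now yields
\[
|\Lambda(a,b)|\le2\pi\|H\|_2^2\le2\pi\iint|G_{a,b}(t,u)|^2\frac{|t-u|}{|\eta\cdot\zeta|}\dd t\dd u .
\]
To finish, integrate in $(a,b)$ and use $\mathrm da\dd b=|t-u|^d\dd\eta\dd\zeta$.
\end{proof}

\subsection{Splitting the time axis}
Let $\|w\|_*^2=\iint|g(t,\eta)|^2|\eta|^{-1}\dd t\dd\eta$. For $I\subset\R$, we write $\one_I$ for the indicator function of $I\times\R^d$.

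\begin{lemma}\label{l:split}
Let $\Gamma\subset\R^d\setminus\{0\}$ be compact, with $|\eta\cdot\zeta|\ge\frac12|\eta||\zeta|$ for all $\eta,\zeta\in\Gamma$. Let $w\in L^1$ be real, with $g$ bounded and supported in $\R\times\Gamma$. For $\ell>0$, put $I_n=[n\ell,(n+1)\ell)$. Then
\[
\|T[w]\|_{\C^4}^4\lesssim\sum_{n\in\Z}\|T[\one_{I_n}w]\|_{\C^4}^4+\ell^{1-d}\|w\|_*^4,
\]
with a constant depending only on $d$ and $\chi$.
\end{lemma}

\begin{proof}
By \eqref{trivial} and the triangle inequality, we may assume that $w$ is supported on finitely many $I_n$, and that these $n$ all have the same parity. The operators $T_n=T[\one_{I_n}w]$ are self-adjoint.

Suppose that $w_1,w_2$ are the restrictions of $w$ to two disjoint collections of these intervals. Their time supports are then at distance at least $\ell$. The multiplier $\chi(D)^2$ is an integral of spatial translations against an $L^1$ kernel. Moving a translation past $\T[w_2]$ translates $w_2$, and this does not change $|g_2|$. So Proposition \ref{p:key} and Minkowski's inequality give
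\begin{equation}\label{sep}
\|T[w_1]T[w_2]\|_{\C^2}\lesssim\ell^{-\frac{d-1}2}\|w_1\|_*\|w_2\|_* .
\end{equation}

Now $\|T[w]\|_{\C^4}^2=\|\sum_nT_n^2+\sum_{n\ne m}T_nT_m\|_{\C^2}$. For the first sum, \eqref{sep} gives
\[
\Big\|\sum_nT_n^2\Big\|_{\C^2}^2=\sum_n\|T_n\|_{\C^4}^4+\sum_{n\ne m}\|T_nT_m\|_{\C^2}^2\lesssim\sum_n\|T_n\|_{\C^4}^4+\ell^{1-d}\|w\|_*^4 .
\]
For the second, we use the familiar device of random splitting. If each index is placed in a set $S$ independently with probability $\frac12$, then
\[
\sum_{n\ne m}T_nT_m=4\,\mathbb E\Big(\sum_{n\in S}T_n\Big)\Big(\sum_{m\notin S}T_m\Big).
\]
By \eqref{sep}, this has $\C^2$ norm $O(\ell^{-(d-1)/2}\|w\|_*^2)$.
\end{proof}

\section{Proof of Proposition \ref{p:schatten}}

\subsection{Preparation for the induction}
Let $\nu$ be positive, and regard $E$ as a map into $L^2(\nu)$. Then $T[\nu]=E^*E$ has the same Schatten norms as $A=EE^*$. The latter is the operator on $L^2(\nu)$ with kernel $K(z-z')$, where
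\[
K(t,x)=(2\pi)^{-d}\int e^{i(x\cdot\xi-t|\xi|^2)}\chi(\xi)^2\dd\xi .
\]
Stationary phase and integration by parts give
\begin{equation}\label{kernel}
|K(z)|\lesssim(1+|z|)^{-\frac d2},\qquad|K(t,x)|\lesssim_N(1+|x|)^{-N}\quad\text{if }|x|\ge5|t| .
\end{equation}

For cubes $Q,Q'$, let $\nu_Q$ be the restriction of $\nu$ to $Q$, and put
\[
A_{Q,Q'}=\one_QA\one_{Q'},\qquad m_{Q,Q'}=\nu(Q)+\nu(Q').
\]
H\"older's inequality for Schatten norms, applied to $(\one_QE)(\one_{Q'}E)^*$, shows that
\begin{equation}\label{block}
\|A_{Q,Q'}\|_{\C^p}^p\le\|T[\nu_Q]\|_{\C^p}^p+\|T[\nu_{Q'}]\|_{\C^p}^p .
\end{equation}
If $Q$ runs over any collection of cubes in a grid and $v$ is a fixed vector of the grid, the blocks $A_{Q,Q+v}$ act between mutually orthogonal subspaces. Thus
\begin{equation}\label{diag}
\Big\|\sum_QA_{Q,Q+v}\Big\|_{\C^p}^p=\sum_Q\|A_{Q,Q+v}\|_{\C^p}^p .
\end{equation}

For $L\ge1$, let $\N(L)$ be the least constant such that
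\[
\|T[\nu]\|_{\C^4}^4\le\N(L)\|\nu\|
\]
for all admissible $\nu$ with $\|\nu\|\le L^\alpha$. By \eqref{trivial}, $\N(L)$ is finite and $\N(1)\lesssim1$.

\begin{lemma}\label{l:slab}
Let $\ell\ge1$, and let $I$ be a half-open interval of length $\ell$. If $\nu$ is admissible and carried by $I\times\R^d$, then $\|T[\nu]\|_{\C^4}^4\lesssim(1+\N(\ell))\|\nu\|$.
\end{lemma}

\begin{proof}
Tile $I\times\R^d$ by cubes $Q$ of side $\ell$, each of which has mass at most $\ell^\alpha$. For $n\in\Z^d$, put $Q'=Q+(0,\ell n)$. If $|n|_\infty\le5$, then \eqref{block} gives $\|A_{Q,Q'}\|_{\C^4}^4\le\N(\ell)m_{Q,Q'}$. If $|n|_\infty\ge6$, the second bound in \eqref{kernel}, with $N=d+1$, gives
\[
\|A_{Q,Q'}\|_{\C^4}^4\le\|A_{Q,Q'}\|_{\C^2}^4\lesssim(\ell|n|)^{-4(d+1)}\ell^{3\alpha}m_{Q,Q'}\le|n|^{-4(d+1)}m_{Q,Q'} .
\]
Sum over $Q$ using \eqref{diag}, and then over $n$ using the triangle inequality in $\C^4$.
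\end{proof}

\subsection{The case $p=4$}
We claim that, for $1\le\ell\le L$,
\begin{equation}\label{rec}
\N(L)\lesssim(\log2L)^4\big(1+\N(\ell)+L^\alpha\ell^{1-d}\big).
\end{equation}

Let $\nu$ be admissible with $\|\nu\|\le L^\alpha$. On the Fourier side, the kernel of $T[\nu]$ is a constant multiple of $\chi(\xi)\chi(\xi')\widehat\nu(|\xi'|^2-|\xi|^2,\xi-\xi')$. So $T[\nu]$ depends only on the values of $\widehat\nu$ on
\[
\Sigma=\{(\tau,\eta):|\tau|\le4|\eta|\le16\}.
\]
Take real even functions $\vartheta\in C_c^\infty(\R)$ and $\phi\in C_c^\infty(\R^d)$ such that $\vartheta=1$ on $[-32,32]$, $\phi=1$ for $|\eta|\le4$, and $\phi=0$ for $|\eta|\ge8$. Take also a smooth partition of unity $\omega_1,\dots,\omega_M$ on the sphere, with each $\omega_i$ even and supported in a pair of antipodal caps of angular radius $\frac\pi6$. Define real Schwartz functions by
\[
\widehat\psi_0(\tau,\eta)=\vartheta(\tau)\phi(\eta),\qquad\widehat\psi_i(\tau,\eta)=\vartheta(\tau)\big(\phi(\eta)-\phi(2\eta)\big)\omega_i(\eta/|\eta|),
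\]
and put $\psi_{i,j}=2^{-j(d+1)}\psi_i(2^{-j}\cdot)$. Choose $j_0$ with $L\le2^{j_0}<2L$. The corresponding multipliers telescope to $1$ on $\Sigma$, so
\begin{equation}\label{decomp}
T[\nu]=T[\psi_{0,j_0}*\nu]+\sum_{0\le j<j_0}\sum_{i=1}^MT[\psi_{i,j}*\nu].
\end{equation}

For the first term, \eqref{trivial} and the inequality $\|T\|_{\C^4}^4\le\|T\|_{\C^1}\|T\|_{\C^\infty}^3$ give
\[
\|T[\psi_{0,j_0}*\nu]\|_{\C^4}^4\lesssim\|\nu\|\,(L^{-d}\|\nu\|)^3\le\|\nu\| .
\]

Each of the other functions $w=\psi_{i,j}*\nu$ satisfies the hypotheses of Lemma \ref{l:split}, and its spatial frequencies have size comparable to $2^{-j}$. Admissibility gives $\|w\|_\infty\lesssim2^{j(\alpha-d-1)}$, and hence
\begin{equation}\label{energy}
\|w\|_*^2\lesssim2^j\|w\|_\infty\|w\|_1\lesssim2^{j(\alpha-d)}\|\nu\|\le\|\nu\| .
\end{equation}
Let $\nu^y$ be the translate of $\nu$ by $y\in\R^{1+d}$, so that $\one_{I_n}w=\int\psi_{i,j}(y)\,\one_{I_n}\nu^y\dd y$. Minkowski's inequality and Lemma \ref{l:slab} yield
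\[
\Big(\sum_n\|T[\one_{I_n}w]\|_{\C^4}^4\Big)^{\frac14}\le\int|\psi_{i,j}(y)|\Big(\sum_n\|T[\one_{I_n}\nu^y]\|_{\C^4}^4\Big)^{\frac14}\dd y\lesssim\big((1+\N(\ell))\|\nu\|\big)^{\frac14}.
\]
Combining this with Lemma \ref{l:split} and \eqref{energy}, we obtain
\[
\|T[w]\|_{\C^4}^4\lesssim\big(1+\N(\ell)+L^\alpha\ell^{1-d}\big)\|\nu\| .
\]
Since \eqref{decomp} has $O(\log2L)$ terms, \eqref{rec} follows.

Now fix an integer $N\ge1$, and apply \eqref{rec} to the consecutive scales $L_i=L^{i/N}$, $0\le i\le N$. As $L_i^\alpha L_{i-1}^{1-d}\le L^{(\alpha-d+1)_++d/N}$, we get
\[
\N(L)\lesssim_N(\log2L)^{4N}L^{(\alpha-d+1)_++d/N}.
\]
Taking $N$ large proves the proposition for $p=4$.

\subsection{The case $p<4$}
Let $2\le p<4$ and $\theta=2-\frac p2\in(0,1]$. We use a Whitney decomposition of the kernel of $A$. Call two dyadic cubes of the same size adjacent if their closures meet. Then
\[
A=A_0+\sum_{\ell=1,2,4,\dots}A_\ell .
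\]
Here $A_0$ is the sum of $A_{Q,Q'}$ over adjacent unit cubes, and $A_\ell$ is the sum over non-adjacent cubes of side $\ell$ with adjacent parents. Each of these sums involves $O(1)$ values of the displacement from $Q$ to $Q'$, so \eqref{diag} applies.

By \eqref{block} and \eqref{trivial}, $\|A_0\|_{\C^p}^p\lesssim\|\nu\|$. For a pair occurring in $A_\ell$, both cubes have mass at most $\ell_*^\alpha$, where $\ell_*=\min\{\ell,L\}$. The first bound in \eqref{kernel}, and \eqref{block} with the case $p=4$, give respectively
\[
\|A_{Q,Q'}\|_{\C^2}^2\lesssim\ell^{-d}\ell_*^\alpha\,m_{Q,Q'},\qquad\|A_{Q,Q'}\|_{\C^4}^4\lesssim\ell_*^{(\alpha-d+1)_++\varepsilon}\,m_{Q,Q'} .
\]
We have $p=2\theta+4(1-\theta)$ and $\theta(\alpha-d)+(1-\theta)(\alpha-d+1)_+\le\kappa$. H\"older's inequality and \eqref{diag} therefore give
\[
\|A_\ell\|_{\C^p}^p\lesssim(\ell_*/\ell)^{d\theta}L^{\kappa+\varepsilon}\|\nu\| .
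\]
Summing over $\ell$ costs only a power of $\log2L$. Finally, the case $1\le p<2$, in which $\kappa=0$, follows by H\"older's inequality from \eqref{trivial} and the case $p=2$. \qed

\section{On the pointwise convergence problem}

\subsection{The maximal-in-time estimates}\label{s:max}
We first prove the positive part of Theorem \ref{t:frac}. Normalise $\|\lambda\|_{\ell^\beta}=1$. Put $P_0=S_0$ and $P_k=S_k-S_{k-1}$ for $k\ge1$, and consider the continuous $\ell^2$-valued functions
\[
F_k(t,x)=\big(|\lambda_j|^{1/2}UP_kf_j(t,x)\big)_j,\qquad F_k^*(x)=\sup_{0\le t\le1}\|F_k(t,x)\|_{\ell^2}.
\]
Since $s<\frac d2$, Bessel's inequality shows that $F_0^*$ is bounded.

Let $k\ge1$ and $R=2^k$. The functions $|D|^sf_j$ are orthonormal in $L^2$. Rescaling gives
\[
UP_kf_j(t,x)=R^{\frac d2-s}E(B|D|^sf_j)(R^2t,Rx),
\]
where $B$ is a unitary dilation composed with a Fourier multiplier of norm $O(1)$. Hence there is an operator $\gamma\ge0$, with $\|\gamma\|_{\C^\beta}\lesssim1$, such that
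\[
R^{2s}\|F_k(t,x)\|_{\ell^2}^2=R^d\langle\gamma e_z,e_z\rangle,\qquad z=(R^2t,Rx).
\]
In particular, $\varrho:=R^{2s}(F_k^*)^2\lesssim R^d$.

For $r>0$, let $\Omega=\{x\in\B^d:\varrho(x)>r\}$. By continuity, there is a Borel function $t:\Omega\to[0,1]\cap\mathbb Q$ with $R^{2s}\|F_k(t(x),x)\|_{\ell^2}^2>r$. Let $\nu$ be the image of $cR^\alpha\mu|_\Omega$ under $x\mapsto(R^2t(x),Rx)$. For a small constant $c$, depending only on $d$ and $C_\mu$, this measure is admissible. With $p=\beta'$, we have
\begin{equation}\label{level}
r\mu(\Omega)\lesssim R^{d-\alpha}\tr(\gamma T[\nu])\lesssim R^{d-\alpha}\|T[\nu]\|_{\C^p}.
\end{equation}

As $\beta\ge\frac43$, we have $p\le4$. Define $q_0\in(1,\infty)$ by $\frac1{q_0'}=\frac1p(1+\frac\kappa\alpha)$. This is possible because $\kappa\le\alpha$, and $\kappa=0$ when $p\le2$. The number
\[
d-\frac\alpha{q_0}=d-\frac\alpha\beta+\frac\kappa p
\]
is the larger of the last two entries in \eqref{cond}. We claim that
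\[
\|T[\nu]\|_{\C^p}\lesssim R^\varepsilon\|\nu\|^{1/q_0'} .
\]
For $\|\nu\|\le1$ this follows from \eqref{trivial}. Otherwise it is Proposition \ref{p:schatten} with $L=\|\nu\|^{1/\alpha}\lesssim R$.

Since $\|\nu\|=cR^\alpha\mu(\Omega)$, the bound \eqref{level} becomes
\[
r\mu(\Omega)^{1/q_0}\lesssim R^{d-\alpha/q_0+\varepsilon}.
\]
Put $q_1=\max\{q,q_0\}$. Integrating over $1\le r\lesssim R^d$, and recalling that $\mu$ is a probability measure, we find
\[
\|\varrho\|_{L^q(\mu)}\le\|\varrho\|_{L^{q_1}(\mu)}\lesssim R^{d-\alpha/q_1+2\varepsilon}.
\]
Condition \eqref{cond} says precisely that $2s>d-\alpha/q_1$. Choosing $\varepsilon$ small, we conclude that
\begin{equation}\label{sum}
\sum_{k\ge0}\|F_k^*\|_{L^{2q}(\mu)}\lesssim1 .
\end{equation}

At any $x$ where $\sum_kF_k^*(x)<\infty$, the series $\sum_kF_k(t,x)$ converges in $\ell^2$, uniformly in $t\in[0,1]$. Therefore $\sum_j\lambda_j|US_kf_j(t,x)|^2$ converges uniformly to a continuous function of $t$, bounded in modulus by $(\sum_kF_k^*(x))^2$. Together with \eqref{sum}, this proves \eqref{max}. Taking $\alpha=d$ gives the positive part of Theorem \ref{t:main}(i).

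For Theorem \ref{t:main}(ii), we have $\alpha=d$ and $p>4$. With $\nu$ as above, rescaling \eqref{DZ} gives $\|T[\nu]\|_{\C^\infty}\lesssim R^{\frac d{d+1}+\varepsilon}$, while Proposition \ref{p:schatten} gives $\|T[\nu]\|_{\C^4}^4\lesssim R^{d+1+\varepsilon}\mu(\Omega)$. Insert $\|T\|_{\C^p}^p\le\|T\|_{\C^\infty}^{p-4}\|T\|_{\C^4}^4$ into \eqref{level} to get
\[
r\mu(\Omega)^{1/\beta}\lesssim R^{\frac d{d+1}+\frac{(d-1)^2}{(d+1)p}+\varepsilon}.
\]
Integrating in $r$ as before, we again arrive at \eqref{sum}. \qed

\subsection{The upper bounds in Corollary \ref{c:div}}
We have just seen that $\mathfrak D(\gamma_0)$ is contained in the Borel set $Z=\{x:\sum_kF_k^*(x)=\infty\}$. By \eqref{sum}, $\mu(Z)=0$ for every $\mu\in\mathcal M^\alpha(\B^d)$, provided that \eqref{cond} holds with $q=1$. Frostman's lemma and translation invariance then give $\dim_HZ\le\alpha$.

Solving \eqref{cond} for $\alpha$ produces the bound in Corollary \ref{c:div}(i), which is less than $d$ when $s>\sigma(d,\beta)$. Its second entry is at most its first exactly when $(d-2s)\beta\le d+1-\frac{\beta'}2$.

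\subsection{Necessary conditions}
The two examples below are versions of those in \cite{JKS} and \cite{BKS}, respectively. We include them to cover all $q$ and to obtain actual divergence.

Throughout, $R$ runs over large powers of $2$, and $\gamma_R$ is a non-negative operator of finite rank with frequencies in $\{R\le|\xi|\le\frac32R\}$. Each $S_k$ acts on this region either as the identity or as zero. Consequently, the density of a positive combination of the $\gamma_R$ is the same combination of their densities, at every $(t,x)$. Also, by diagonalising $|D|^s\gamma_R|D|^s$, we may apply \eqref{max} to $\gamma_R$, with $\|\gamma_R\|_{\C^{\beta,s}}$ on the right-hand side.

\subsection*{Condition 1}
Choose a Schwartz function $h$ on $\R$ with $\|h\|_2=1$ and $\widehat h\ge0$ supported in $[-\frac1{10},\frac1{10}]$. Then $|Uh(t,y)|\gtrsim1$ for $|t|,|y|\le2$. For $n=(n_2,\dots,n_d)\in\Z^{d-1}$ with $|n|\le\frac R2$, put
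\[
f_n(x)=R^{\frac14}e^{\frac54iRx_1}h(R^{\frac12}x_1)\prod_{l=2}^de^{in_lx_l}h(x_l),\qquad\gamma_R=\sum_n\langle\cdot,f_n\rangle f_n .
\]
The $f_n$ have disjoint Fourier supports, so $\|\gamma_R\|_{\C^{\beta,s}}\lesssim R^{2s+(d-1)/\beta}$. By Galilean invariance,
\[
|Uf_n(t,x)|=R^{\frac14}\big|Uh\big(Rt,R^{\frac12}(x_1-\tfrac52Rt)\big)\big|\prod_{l=2}^d|Uh(t,x_l-2tn_l)| .
\]
Hence, if $x\in\B^d$, $x_1>0$ and $t=\frac{2x_1}{5R}$, then $\rho_{\gamma_R(t)}(x)\gtrsim R^{d-\frac12}$. For Lebesgue measure, \eqref{max} therefore forces $2s\ge\frac12+\frac{d-1}{\beta'}$.

If this inequality fails, then $\gamma_0=\sum_RR^{\varepsilon-d+\frac12}\gamma_R$ lies in $\C^{\beta,s}$ for small $\varepsilon>0$. By positivity, $\limsup_{t\to0+}\rho_{\gamma(t)}(x)=\infty$ on the half-ball $x_1>0$. On the other hand,
\[
\rho_{\gamma_0}(x)\lesssim\sum_RR^\varepsilon|h(R^{\frac12}x_1)|^2<\infty\qquad(x_1\ne0).
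\]
This proves Corollary \ref{c:div}(ii).

\subsection*{Condition 2}
Let $\Theta\subset\B^d$ be a compact set supporting a probability measure $\mu$ with $\mu(B(y,r))\sim r^\alpha$ for $y\in\Theta$ and $r\le1$. We may take a product of Cantor sets if $\alpha<d$, and the ball with Lebesgue measure if $\alpha=d$. Choose a Schwartz function $f$ with $\widehat f\ge0$ supported in a small ball centred at $(\frac54,0,\dots,0)$, so that $|f|\gtrsim1$ on $\B^d$. Let $Y_R$ be a maximal $R^{-1}$-separated subset of $\Theta$, and put
\[
f_y(x)=R^{\frac d2}f(R(x-y)),\qquad\gamma_R=\sum_{y\in Y_R}\langle\cdot,f_y\rangle f_y .
\]
By Schur's test for the Gram matrix of the $f_y$, the operator $\gamma_R$ has norm $O(1)$. Its rank is $O(R^\alpha)$, so $\|\gamma_R\|_{\C^{\beta,s}}\lesssim R^{2s+\alpha/\beta}$. Since $\rho_{\gamma_R}\gtrsim R^d$ on $\Theta$, the estimate \eqref{max} forces $2s\ge d-\frac\alpha\beta$. Testing it on a single $f_y$ forces $2s\ge d-\frac\alpha q$. Together with Condition 1, this proves the sharpness assertions in Theorems \ref{t:main} and \ref{t:frac}.

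Finally, if $\alpha<(d-2s)\beta$, then $\gamma_0=\sum_RR^{-d}\gamma_R$ lies in $\C^{\beta,s}$, and $\rho_{\gamma_0}=\infty$ on $\Theta$. Thus $\dim_H\mathfrak D(\gamma_0)\ge\alpha$, which completes the proof of Corollary \ref{c:div}. \qed

\end{document}
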